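\documentclass[prb,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\e}{\text{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TI}{T_{\text{I}}}
\newcommand{\Jp}{J_{\parallel}}

\begin{document}

\title{Proof of a finite-temperature unlocking transition in a \\
height model of stacked decagonal tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reichert and G\"ahler, following Jeong and Steinhardt, have given Monte
Carlo evidence that stacked decagonal tilings pass from a locked to an
unlocked phase at finite temperature. We prove that this transition occurs
in a solid-on-solid version of such a stacking, with nearest-neighbor
interactions and Penrose ground states. Below the critical temperature of
the two-dimensional Ising model, the free energy has a cusp in the phason
strain whose slope is at least Onsager's interface tension, and the
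quasiperiodic order is at least the Onsager-Yang magnetization. At all
sufficiently high temperatures the free energy is quadratic in the strain to
leading order, and the long-wavelength phasons form a massless Gaussian
field. The first result follows from a reflection argument, the second from
a renormalization group with small divisors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

An energetically stabilized quasicrystal is expected to have two kinds of
equilibrium states.\cite{soc86,hen91} In the {\it locked} phase, the free
energy grows like the modulus of the phason strain. In the {\it unlocked}
phase it grows like the square, and phasons are excited like elastic waves.
In two dimensions (2D), the Penrose tiling is believed to be locked only at
$T=0$.\cite{kal89} In three dimensions (3D), a transition at positive
temperature has been predicted.

For decagonal quasicrystals, the evidence is numerical. Jeong and
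Steinhardt\cite{jeo93} simulated stackings of rhombus tilings, and Reichert
and G\"ahler\cite{rei03} stackings of cluster coverings. Both view the worms
lying on top of each other as a sheet of Ising spins, and locate the
transition by the sheet magnetization. The strain dependence of the free
energy, which defines the two phases, was determined in neither work. Jeong
and Steinhardt also point out the analogy with the pinning transition of the
Frenkel-Kontorova model, whose thermal version has since been simulated for
monolayers.\cite{man17}

Rigorous work has concentrated on the ordered side. Kalugin and
Katz\cite{kal19} bound the phason gradient in terms of the density of
matching rule defects. Mi\c{e}kisz and Taati\cite{mie26} construct
nonperiodic low-temperature Gibbs states in four dimensions. Adhikari,
Gheissari, and Peled\cite{adh26} study the rigidity of sloped integer height
functions in three and more dimensions. We know of no 3D model for which
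both elastic regimes have been established. The high-temperature regime is
the harder one, since it is massless and depends on the arithmetic of the
structure: at zero slope, the 3D discrete Gaussian model stays massive at
{\it all} temperatures.\cite{goe82}

Our aim is to prove the existence of both phases, and hence of the
transition, in a height model of the stacking. The model has an intralayer
and an interlayer coupling of the kind used by Reichert and G\"ahler, but it
is not identical with their cluster model, and we do not determine critical
exponents.

In Sec.~\ref{sec_2d}, we recall how a Penrose tiling is encoded by two
integer heights. The 3D model is set up in Sec.~\ref{sec_3d}. In
Sec.~\ref{sec_order}, we define an order parameter and state the results.
They are proved in Sec.~\ref{sec_locked} for the locked phase and in
Sec.~\ref{sec_unlocked} for the unlocked phase.

\section{Heights of a Penrose tiling \protect\\ (Brief review)}
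\label{sec_2d}

Let $\alpha=(\sqrt5-1)/2$, and let $\mathbf a_k$ be the unit vector at angle
$2\pi k/5$. The Penrose rhombus tilings are the duals of the pentagrids
$\mathbf r\cdot\mathbf a_k+\gamma_k\in\Z$ with $\sum_k\gamma_k=0$, singular
grids being resolved as limits of regular ones.\cite{bru81} Each crossing of
two grid lines yields a rhombus, whose position is given by the integer parts
(indices) of the five numbers $\mathbf r\cdot\mathbf a_k+\gamma_k$.

We choose the origin such that $\gamma_0=\gamma_1=0$, and label the rhombi
with edges $\mathbf a_0,\mathbf a_1$ by the numbers $(x_1,x_2)\in\Z^2$ of
their grid lines. Since $\mathbf a_4=\alpha\mathbf a_0-\mathbf a_1$ and
$\mathbf a_2=\alpha\mathbf a_1-\mathbf a_0$, their indices in the grids 4
and 2 are $h^1-x_2$ and $h^2-x_1$, where
\begin{equation}
h^1=\lfloor\alpha x_1+\gamma_4\rfloor\,,\qquad
h^2=\lfloor\alpha x_2+\gamma_2\rfloor\,.
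\label{eq_penrose}
\end{equation}
Conversely, these {\it heights} determine all $\gamma_k$.

The flip of a hexagon with edges $\mathbf a_4,\mathbf a_0,\mathbf a_1$
changes $h^1$ by $\pm1$ at one site. In a perfect tiling, $h^1$ is constant
along each line $x_1=\text{const}$. Flipping a segment of a worm on this line
creates a step of $h^1$ at either end of the segment, where the matching
rules are violated. The same holds for $h^2$ with the axes exchanged.

\section{Three-dimensional height model}
\label{sec_3d}

We number the layers by $x_3$ and let $h(x)\in\Z^2$ be arbitrary. A step
along a worm costs the {\it intra}layer energy $\Jp$, and a mismatch between
adjacent layers the {\it inter}layer energy $J_z$. The planes
$x_\mu=\text{const}$ are thus the spin sheets of the component $h^\mu$. In a
tiling, parallel sheets interact through the worms that cross them. We
replace this interaction by a harmonic one, mediated by the position
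$u(x)\in\R^2$ of the cut in phason space:
\begin{align}
H=\sum_x\Big[&\Jp\big(|\nabla_2h^1|+|\nabla_1h^2|\big)\nonumber\\
&+J_z\big(|\nabla_3h^1|+|\nabla_3h^2|\big)\nonumber\\
&+\frac\lambda2|h-u|^2+\frac\kappa2|\nabla u|^2\Big]\,.
\label{eq_H}
\end{align}
Here $\nabla_i$ is the forward difference along the unit vector $e_i$. The
four couplings are arbitrary positive numbers.

As in the simulations, we use periodic approximants. Let $p<n$ be consecutive
Fibonacci numbers, $\Lambda=(\Z/n\Z)^3$, and $\theta x=(p/n)(x_1,x_2)$. A
{\it phason strain} is a $2\times3$ matrix $E$ with entries in $\Z/n$. It is
imposed by requiring that $h-(\theta+E)x$ and $u-(\theta+E)x$ have period $n$
in all three directions. The sum in Eq.~(\ref{eq_H}) runs over $\Lambda$.

For $E=0$, the energy of component $\mu$ is at least the sum of the energies
of its chains in direction $\mu$, with equality only if all chains are
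identical. Each chain is Aubry's piecewise parabolic Frenkel-Kontorova
model,\cite{aub83} whose ground states have the heights
\begin{equation}
\eta_m(x_\mu)=\lfloor(px_\mu+m)/n\rfloor\,,\qquad m\in\Z\,.
\end{equation}
The ground states of $H$ therefore consist of congruent layers, each an
approximant of the Penrose heights (\ref{eq_penrose}).

\section{Order parameter and phase transition}
\label{sec_order}

Let $Z_n(E)$ be the partition function at $\beta=1/T$, where configurations
differing by a common integer shift of $h$ and $u$ are identified. The
elastic free energy is
\begin{equation}
F_n(E)=-Tn^{-3}\ln\big[Z_n(E)/Z_n(0)\big]\,.
\end{equation}
As order parameter we take the slope of its cusp,
\begin{equation}
\Sigma(T)=\liminf_{t\downarrow0}\,\liminf_{n\to\infty}\,F_n(E_{n,t})/t\,,
\end{equation}
where $E_{n,t}$ has the single nonzero entry $E_{13}=\lfloor tn\rfloor/n$.

We compare the model with the 2D Ising model in which unlike neighbors cost
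$\Jp$ and $J_z$, respectively. Its critical temperature $\TI$, interface
tension $\sigma$, and spontaneous magnetization $M$ are given
by\cite{ons44,mcc73}
\begin{gather}
\sinh(\Jp/\TI)\sinh(J_z/\TI)=1\,,\\
\sigma=J_z+T\ln\tanh(\Jp/2T)\,,\\
M=\big[1-(\sinh\beta\Jp\,\sinh\beta J_z)^{-2}\big]^{1/8}\,.
\end{gather}
Both $\sigma$ and $M$ are positive for $T<\TI$.

\medskip\noindent
{\bf Theorem 1 (locked phase).} {\it Let $T<\TI$.

(a) If the only nonzero entries of $E$ are $E_{13},E_{23}\in[-1,1]$, then
\begin{equation}
F_n(E)\ge\sigma\big(|E_{13}|+|E_{23}|\big)-O(n^{-1/2})\,.
\end{equation}
The same holds for $E_{12},E_{21}$, with $\Jp$ and $J_z$ exchanged.

(b) In a slab $0\le x_3\le N$ with unstrained layers, fix
$h^\mu=\eta_0(x_\mu)$ in the two end layers. Then, for every $N$ and $\mu$,}
\begin{equation}
\liminf_{n\to\infty}\,\min_x\,
\text{Prob}\big[h^\mu(x)=\eta_0(x_\mu)\big]\ge M\,.
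\end{equation}

\medskip\noindent
{\bf Theorem 2 (unlocked phase).} {\it There is a $T_1<\infty$ such that, for
$T>T_1$ and all large $n$, there are a linear form $\mathsf b_n$ and a
symmetric stiffness tensor $\kappa/2\le\mathsf K_n\le3\kappa/2$ with the
following properties.

(a) For all strains with $|E|\le c$,
\begin{equation}
\big|F_n(E)-\mathsf b_n\cdot E-\tfrac12E\cdot\mathsf K_nE\big|
\le C|E|^{2+c}\,,
\end{equation}
where $c,C>0$ do not depend on $n$.

(b) Let $E=0$, let $g$ be an $\R^2$-valued trigonometric polynomial of mean
zero on the unit torus, and $g_n(x)=n^{-5/2}g(x/n)$. As $n\to\infty$,
\begin{equation}
\ln\big\langle\e^{(g_n,u-\theta x)}\big\rangle
=\tfrac T2\big(g_n,(\nabla^*\mathsf K_n\nabla)^{-1}g_n\big)+o(1)\,.
\end{equation}

This remains true, with another $T_1$, if one adds to $H$ any bounded,
translation invariant interaction of finite range which depends only on
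differences of $h$.}

\medskip
Part (b) says that the long-wavelength phason modes are Gaussian, with
variance proportional to the inverse square of the wave number. This is the
criterion for unlocking that Jeong and Steinhardt tested numerically.

For the model (\ref{eq_H}), the reflection $x_3\to-x_3$ gives
$F_n(-E_{n,t})=F_n(E_{n,t})$, so that the linear term drops out. Hence
\begin{equation}
\Sigma\ge\sigma>0\quad(T<\TI)\,,\qquad\Sigma=0\quad(T>T_1)\,.
\end{equation}
The unlocking temperature $T_{\text c}=\sup\{T:\Sigma(T)>0\}$ thus satisfies
$0<\TI\le T_{\text c}\le T_1<\infty$.

\section{The locked phase}
\label{sec_locked}

The two components in Eq.~(\ref{eq_H}) are independent, so we treat $\mu=1$
and drop the index. In this section, constants $c,C$ may depend on $T$ and
the couplings. The comparison of a mirror plane with a 2D Ising model goes
back to van Beijeren.\cite{bei75} We implement it by swapping a configuration
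with its mirror image, as is done for random surfaces.\cite{she05,coh20}

\subsection{Ising spins on a mirror plane}

For integers $a,b$, let $R$ act on both entries of $\xi=(h,u)$ by
\begin{equation}
(R\xi)(x)=2b-1-\xi(2a-x_1,x_2,x_3)\,.
\end{equation}
This involution preserves $H$ and the boundary conditions within a layer.
From $-\lfloor k/n\rfloor=\lfloor(n-1-k)/n\rfloor$ we get
\begin{equation}
R\eta_m=\eta_{2r-1-m}\,,\qquad r=bn-ap\,.
\label{eq_mirror}
\end{equation}
Since $p$ and $n$ are coprime, $r$ can be any integer.

Put $\xi^\pm=(\xi\pm R\xi)/2$. The field $\xi^-$ is periodic and takes equal
values at mirror sites. Replacing $h$ by $Rh$, or $u$ by $Ru$, on one pair of
mirror sites (or on one fixed site) preserves the a priori measure. It
reverses the sign of that entry of $\xi^-$ and changes nothing else. At given
$\xi^+$ and $|\xi^-|$, the remaining variables are therefore Ising spins, the
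signs of the nonzero entries of $\xi^-$.

Every term of $H$ has the form $W(\Delta\xi)$, where $W$ is convex and even
and $\Delta\xi$ is the difference of two variables. Because
$H(\xi)=H(R\xi)$,
\begin{equation}
H=\tfrac12\sum\big[W(\Delta\xi^++\Delta\xi^-)+W(\Delta\xi^+-\Delta\xi^-)\big].
\end{equation}
Each bracket is even and convex in $\Delta\xi^-$, hence nondecreasing in
$|\Delta\xi^-|$. So the spins form a {\it ferromagnet in zero field}.

On the sheet $x_1=a$, $h^+$ is constant and $h^-=h-b+\frac12$ is a
half-integer. Unlike spins at neighboring sites $x,y$ of this sheet cost
$2J\min(|h^-(x)|,|h^-(y)|)\ge J$, where $J=\Jp$ or $J_z$. By Griffiths'
inequality,\cite{gri67} correlations in a ferromagnet increase with the
couplings. They are thus at least those of the 2D Ising model of
Sec.~\ref{sec_order} on this sheet, which in the slab is a cylinder of
circumference $n$ and height $N$.

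To prove Theorem 1(b), take $a=x_1$ and $b=\eta_0(a)+1$. Then $r\ge1$ and
$R\eta_0\ge\eta_0$, so that all frozen spins are negative. The event
$h(x)>\eta_0(a)$ means that the spin of $h(x)$ is positive. Its probability
is at most $(1-M_x)/2$, where $M_x$ is the magnetization of the cylinder with
plus ends. The choice $b=\eta_0(a)$ gives $r\le0$ and the same bound for
$h(x)<\eta_0(a)$. Thus $h(x)=\eta_0(a)$ with probability at least $M_x$. For
$n\to\infty$, $M_x$ tends to the magnetization of an infinite strip with plus
boundaries, which is at least $M$ by Griffiths' inequality.

\subsection{The cost of a step}

Let $Y_N(m)$ be the partition function of the slab with $h=\eta_0$ at the
bottom and $h=\eta_m$ at the top, $u$ being free. For $m\ge1$, choose a
mirror with $r=m$. It exchanges $\eta_m$ and $\eta_{m-1}$, and
$R\eta_0\ge\eta_0$. Hence $Y_N(m)$ and $Y_N(m-1)$ involve the same values of
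$\xi^+$ and $|\xi^-|$. The frozen spins at the bottom are negative. Those at
the top are positive for $Y_N(m)$ and negative for $Y_N(m-1)$.

If each of the two groups is merged into a single spin, with correlation
$\langle ss'\rangle$, the ratio of the two conditional partition functions is
$(1-\langle ss'\rangle)/(1+\langle ss'\rangle)$. It grows when couplings are
reduced. Therefore
\begin{equation}
Y_N(m)\le I^m\,Y_N(0)\,,
\label{eq_steps}
\end{equation}
where $I$ is the ratio $Z^{+-}/Z^{++}$ of the 2D Ising model on an
$n\times N$ rectangle with free sides.

By duality, $I=\langle s_{\text L}s_{\text R}\rangle$ in the dual Ising
model, which has $n-1$ columns of $N$ spins and one further spin on each
side. In the infinite dual model, the correlation of two spins $k$ columns
apart is at most $\e^{-\beta\sigma k}$.\cite{ons44,mcc73} The Simon-Lieb
inequality\cite{sim80} states that
$\langle s_xs_z\rangle\le\sum_y\langle s_xs_y\rangle'\langle s_ys_z\rangle$,
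where $y$ runs over a set separating $x$ from $z$, and the prime means that
the bonds beyond this set are deleted.

Let $G$ be the sum of $\langle s_xs_{\text R}\rangle$ over column
$k=\lceil\sqrt n\,\rceil$. Separating by this column shows that $I\le G$, and
that $\langle s_ys_{\text R}\rangle\le G$ for $y$ in the first column.
Separating by the first and last columns then gives
\[
G\le N^2\e^{-\beta\sigma(k-1)}G+N^2\e^{-\beta\sigma(n-1-k)}\,.
\]
For $N=n^3+1$, which we use from now on, it follows that
\begin{equation}
I\le\e^{-\beta\sigma n+C\sqrt n}\,.
\label{eq_I}
\end{equation}

\subsection{Periodic boundary conditions}

Write $Z(k)$ for the periodic partition function with $E_{13}=k/n$. By
symmetry we may take $0\le k\le n$. Heights close to a plane give
$Z(k)\ge\e^{-Cn^3}$. Summing over $h$ and integrating $u$ along a spanning
tree bounds the partition function at $\beta/2$ by $\e^{Cn^3}$. Hence half of
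$Z(k)$ comes from configurations with $H\le Cn^3$.

Each of these has a layer whose energy, including the bonds to both
neighbors, is at most $Cn^2$. At the price of a factor $n$, this is layer 0.
Its heights obey $\sum|\nabla h|^2\le Cn^2$, which leaves $\e^{Cn^2}$
possibilities up to a shift. For one of them, $\bar h$, the configurations
with this energy bound and with $h=\bar h$ in layer 0 therefore have total
weight at least $\e^{-Cn^2}Z(k)$. By the Poincar\'e inequality, $\bar h$ can
be shifted by an integer such that $\sum(\bar h-\eta_0)^2\le Cn^4$.

Now stack $n^2$ such configurations, each raised by $k$ relative to the one
below. A junction costs at most $Cn^2$, because $\sum(u-\bar h)^2\le Cn^2$ in
layer 0 of each. Add end layers with $h=\eta_0$ and
$h=\eta_0+n^2k=\eta_{n^3k}$, and with $|u-h|\le1$. They cost at most $Cn^4$.
Thus
\begin{equation}
Y_N(n^3k)\ge\e^{-Cn^4}Z(k)^{n^2}\,.
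\label{eq_glue}
\end{equation}

For an upper bound on $Y_N(0)$, note that the interlayer weights
$\e^{-\beta J_z|h-h'|}$ and $\e^{-\beta\kappa(u-u')^2/2}$ are positive
definite kernels. The Cauchy-Schwarz inequality then gives $Z(k)\le Z(0)$ for
all $k\in\Z$. The elastic energy is at least $\kappa nk^2/2$, so that also
$Z(k)\le\e^{Cn^3-cnk^2}$. The symmetric transfer operator $\mathcal T$ on
layers modulo integer shifts is positive, and hence
\[
\|\mathcal T\|^n\le\text{Tr}\,\mathcal T^n=\sum_kZ(k)\le CnZ(0)\,.
\]
Releasing the end layers, we obtain
\[
Y_N(0)\le\e^{Cn^2}\|\mathcal T\|^N\le\e^{Cn^4}Z(0)^{n^2}\,.
\]
With Eqs.~(\ref{eq_steps}) and (\ref{eq_glue}), this yields
$Z(k)/Z(0)\le\e^{Cn^2}I^{nk}$. Theorem 1(a) now follows from
Eq.~(\ref{eq_I}). For the strains within the layers, one exchanges the two
axes of the sheet.

\section{The unlocked phase}
\label{sec_unlocked}

After summation over $h$, the field $u$ feels a periodic pinning potential,
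which is relevant by power counting. We integrate out the fluctuations scale
by scale and show that the potential averages out, because its phase
oscillates from sheet to sheet.

We use the polymer method of Brydges and Yau,\cite{bry90} with weights and a
treatment of small polymers modeled on Adams {\it et al.},\cite{ada19} a
polynomial covariance decomposition in the manner of
Bauerschmidt,\cite{bau13} and the charge decomposition of Dimock and
Hurd.\cite{dim00} Small divisors were controlled in a renormalization group
for a 2D Ising model by Gallone and Mastropietro.\cite{gal24} The usual grid
of blocks would create spurious resonances with the quasiperiodic potential.
We replace it by smooth random displacements, which keep translation
invariance at every scale.

We use units with $\kappa=1$ and choose, in this order, a large integer $L$
and small numbers $\delta$, $\varepsilon$, and $\beta$. In this section $c,C$
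are absolute constants, $C_L$ depends on $L$, and $C'$ also on $\delta$ and
the interaction. Distances are measured in the maximum norm. The scales are
$\ell_j=L^j$ with $1\le j\le j_n$, where $j_n$ is the last index with
$\ell_j\le n/10$. At scale $j$, a set $X\subset\Lambda$ is called
{\it connected} if it is so under steps of length at most $\ell_j$, and $X^*$
is the set of sites within distance $\ell_j/4$ of $X$. The field is
$\varphi=\sqrt\beta\,(u-\theta x)$, with any strain allowed, and
$\varphi^y=\varphi(\cdot+y)$.

\subsection{Gaussian fields and weights}

Let $\mathcal D=\nabla^*\mathsf K\nabla$, with a symmetric tensor
$\frac12\le\mathsf K\le\frac32$ to be fixed later. This operator has range 1
and spectrum in $[0,18]$. The formula
\[
P_j(18\sin^2t)=\left[\frac{\sin(L^{j-1}t)}{L^{j-1}\sin t}\right]^{16}
\]
defines polynomials of degree less than $8L^{j-1}$, with $P_1=1$ and
$P_j(0)=1$. On $[0,18]$ they satisfy
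$0\le P_{j+1}(z)\le P_j(z)\le C_L(1+\ell_j^2z)^{-8}$.

Let $\psi_j$ and $\zeta_j$ be independent centered Gaussian fields with
covariances
\[
\mathcal C_j=\frac{P_j(\mathcal D)}{\mathcal D}\,,\qquad
\Gamma_j=\frac{P_j(\mathcal D)-P_{j+1}(\mathcal D)}{\mathcal D}\,,
\]
where $\mathcal C_j$ is set to zero on constants. Their expectation is
denoted by $\EE$. Up to an independent random constant, $\psi_{j+1}+\zeta_j$
is distributed like $\psi_j$. Being a polynomial in $\mathcal D$, $\Gamma_j$
has range less than $8\ell_j$.

The size of a field is measured by
\[
m_j(X,\varphi)=\sum_{x\in X}\sum_{r=1}^6\ell_j^{2r-2}|\nabla^r\varphi(x)|^2\,.
\]
By Fourier transformation, the bound on $P_j$ gives
\begin{equation}
\begin{split}
m_j(\Lambda,\mathcal C_j^{1/2}g)&\le C_L(g,g)\,,\\
\EE\,m_j(\{x\},\psi_j)&\le C_L\ell_j^{-3}\,.
\end{split}
\label{eq_gauss}
\end{equation}
These bounds carry over to every covariance that is at most $\mathcal C_j$ on
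the nonconstant modes. Starting from $\tilde w_0=0$, we define the weights
\begin{align}
w_j(X,\varphi)&=\tilde w_{j-1}(X,\varphi)+\delta4^{-j}m_j(X,\varphi)\,,
\label{eq_w}\\
\tilde w_j(X,\varphi)&=\sup_g\big[w_j(X,\varphi+\Gamma_j^{1/2}g)
-\tfrac12(g,g)\big]\,.\nonumber
\end{align}

\noindent
{\bf Lemma 1.} {\it The weights are quadratic forms in $\nabla\varphi$,
increasing in $X$, with $0\le w_j\le\tilde w_j\le\delta m_j$. The weight
$w_j$ is additive over sets at distance at least $\ell_j/2$. Moreover,}
\begin{equation}
\begin{split}
\EE\,\e^{w_j(X^*,\varphi+\zeta_j)}&\le2^{|X|}\e^{\tilde w_j(X^*,\varphi)}\,,\\
\EE\,\e^{2\delta m_j(X^*,\psi_j)}&\le2^{|X|}\,.
\end{split}
\label{eq_int}
\end{equation}

{\it Proof.} Unfolding the recursion, $\tilde w_j$ is the supremum of
\[
\sum_{i\le j}\delta4^{-i}m_i\Big(X,\varphi+\sum_{k=i}^j\Gamma_k^{1/2}g_k\Big)
-\frac12\sum_{k\le j}(g_k,g_k)\,.
\]
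On nonconstant modes $\sum_{k=i}^j\Gamma_k\le\mathcal C_i$. By
Eq.~(\ref{eq_gauss}), each $m_i$ is thus at most
$2m_j(X,\varphi)+2C_L\sum_k(g_k,g_k)$. For small $\delta$ this proves the
first statement.

The weight $w_j$ depends on the $\Gamma_k$ with $k<j$ only through their
restrictions to the sites within distance 6 of $X$. For separated sets these
are block diagonal, which gives additivity.

Finally, the first Gaussian integral equals $\e^{\tilde w_j}$ times
$\det(1-2\Gamma_j^{1/2}w_j\Gamma_j^{1/2})^{-1/2}$. By Eq.~(\ref{eq_gauss}),
this factor is at most
$\exp[2\,\EE\,w_j(X^*,\zeta_j)]\le\exp(2\delta C_L|X|)$. The second integral
is bounded in the same way. $\square$

\subsection{Activities and their norms}

With $\rho_j=2^j\delta^{-1/2}$, test functions are measured by
\[
\|f\|_{j,X}=\rho_j^{-1}\max_{0\le r\le3}\,\max_{x\in X}\,
\ell_j^{r+1/2}|\nabla^rf(x)|\,.
\]
We write $[f]_{j,X}$ if $r=0$ is omitted. On a cube $B=\{x\}^*$, the Sobolev
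inequality gives $[\varphi]_{j,B}^2\le C\delta4^{-j}m_j(B,\varphi)$, so that
\begin{equation}
(1+[\varphi]_{j,B})^4\le C\exp\big[\delta4^{-j}m_j(B,\varphi)\big]\,.
\label{eq_sob}
\end{equation}

Let $G$ be a function of the field in $X$ which is invariant under constant
shifts in $\sqrt\beta\,\Z^2$. Its component of {\it charge} $q\in\Z^2$ is
\[
G_q(\varphi)=\int_{[0,1]^2}G(\varphi+\sqrt\beta\,t)\,\e^{-2\pi iq\cdot t}\,dt\,.
\]
With $\omega_j=L^2/\ell_j$ we set
\begin{align*}
|G|_{j,X,\varphi}&=\sum_{r=0}^{10}\frac1{r!}\sup_{\|f_i\|_{j,X}\le1}
|D^rG(\varphi)(f_1,\dots,f_r)|\,,\\
\|G\|_{j,X}&=\sum_q\e^{\omega_j|q|}\sup_\varphi\,
\e^{-w_j(X,\varphi)}|G_q|_{j,X,\varphi}\,.
\end{align*}
The first norm is submultiplicative by the Leibniz rule. By Lemma 1, so is
the second for sets at distance at least $\ell_j/2$.

An {\it activity} at scale $j$ is a family of real functions $K(X,\varphi)$
of this kind, depending on the field in $X^*$, with
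$K(X+y,\varphi)=K(X,\varphi^y+\sqrt\beta\,\theta y)$. It is specified on
connected sets, to which all linear operations refer. On other sets it is the
product over the components, with $K(\emptyset)=1$. Its norm is
\begin{equation}
\|K\|_j=\frac{\ell_j^3}{n^3}\sum_{Y\,\text{connected}}
A_j^{|Y|}\,\|K(Y)\|_{j,Y^*}\,,
\end{equation}
where $A_j=2^jL^4$.

\subsection{One renormalization step}

Let $\chi_j$ be an even probability distribution on $|y|\le\ell_{j+1}/10$
with $|\nabla^r\chi_j|\le C\ell_{j+1}^{-3-r}$ for $r\le4$. To each connected
set $Y$ we assign a random set $\pi(Y)$. A single point is displaced
according to $\chi_j$. For $|Y|\ge2$, $\pi(Y)$ is chosen uniformly among the
smallest subsets of $Y$ which have all of $Y$ within distance $\ell_j$. This
set is connected at scale $j+1$, and two-coloring a spanning tree shows that
$|\pi(Y)|\le|Y|/2$. For general $X$, $\pi(X)$ is the union of independent
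images of the components. We define
\begin{equation}
\mathcal RK(U,\varphi)=\sum_X\text{Prob}[\pi(X)=U]\;\EE K(X,\varphi+\zeta_j)\,.
\label{eq_R}
\end{equation}
Clearly $\sum_U\mathcal RK(U,\varphi)=\EE\sum_XK(X,\varphi+\zeta_j)$.

Every contributing $X$ lies within distance $\ell_{j+1}/10$ of $U$, so that
$X^*\subset U^*$. Sets $X$ belonging to different components of $U$ are
farther apart than $0.8\,\ell_{j+1}$. They are therefore summed independently
and see independent parts of $\zeta_j$. Hence $\mathcal RK$ factorizes and is
an activity at scale $j+1$.

The terms which do not contract are parametrized by $v=(c_0,c_1,c_2,S)$,
where $S$ is a symmetric $6\times6$ matrix and $c_2$ is symmetric in its
derivative indices. Let $V_j[v]$ vanish on connected sets of more than one
point, and let $V_j[v](\{x\})$ be the average of
\[
c_0+c_1\cdot\nabla\varphi+c_2\cdot\nabla^2\varphi
+\nabla\varphi\cdot S\nabla\varphi-\EE\,\nabla\psi_j\cdot S\nabla\psi_j
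\]
around $x$ with the distribution $\chi_1*\dots*\chi_{j-1}$ (no average for
$j=1$). The terms $|X|=1$ of Eq.~(\ref{eq_R}) map $V_j[v]$ exactly to
$V_{j+1}[v]$. We put
\[
|v|_j=A_j\big(\ell_j^3|c_0|+\rho_j\ell_j^{3/2}|c_1|
+\rho_j\ell_j^{1/2}|c_2|+\rho_j^2|S|\big)\,.
\]
Then $|v|_{j+1}\ge8|v|_j$. For $\delta C_L\le1$, Eqs.~(\ref{eq_gauss}) and
(\ref{eq_sob}) give $\|V_j[v]\|_j\le C|v|_j$.

\medskip\noindent
{\bf Lemma 2.} {\it Let $j<j_n$ and $K=V_j[v]+N$ with $\|K\|_j\le L^{-4}$.
There is a $v'$, linear in $N$, with $|v'|_j\le C\|N\|_j$ and}
\begin{multline}
\big\|\mathcal RK-V_{j+1}[v+v']\big\|_{j+1}\\
\le CL^{-1/2}\|N\|_j+CL^6\|K\|_j^2\,.
\end{multline}

{\it Proof.} For $X^*\subset U^*$ we have
$\|f\|_{j,X^*}\le2L^{-1/2}\|f\|_{j+1,U^*}$. By Lemma 1, the norm of
$\EE K(X,\cdot+\zeta_j)$ at scale $j+1$ is thus at most the product of
$2^{|Y|}\|K(Y)\|_{j,Y^*}$ over the components $Y$ of $X$. We split the sum
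(\ref{eq_R}) into three parts.

{\it (i) One component with $|Y|\ge2$.} Here $K=N$, and
$2^{|Y|}A_{j+1}^{|Y|/2}\le(8/A_j)A_j^{|Y|}$. The contribution is at most
$(8L^3/A_j)\|N\|_j\le4L^{-1}\|N\|_j$.

{\it (ii) $r\ge2$ components.} If $U$ is connected, then $Y_1,\dots,Y_r$ are
joined by a tree whose edges link sets at distance at most $2\ell_{j+1}$. At
most $|Y||Y'|(5\ell_{j+1})^3$ translates of $Y'$ are linked to a given $Y$.
By Cayley's formula, the sum of $\prod_i|Y_i|^{\deg i}$ over all trees is
\[
\prod_i|Y_i|\,\Big(\sum_i|Y_i|\Big)^{r-2}\le(r-2)!\prod_i\e^{2|Y_i|}\,.
\]
The factorial is compensated by the $r!$ orderings of the components. As
$(2\e^2)^{|Y|}A_{j+1}^{|\pi(Y)|}\le CA_j^{|Y|}$, the contribution is at most
$\sum_{r\ge2}(CL^3\|K\|_j)^r\le CL^6\|K\|_j^2$.

{\it (iii) Single points.} Let $B$ and $B'$ be the cubes $\{0\}^*$ at scales
$j$ and $j+1$. Put $G=\EE N(\{0\},\cdot+\zeta_j)$ and
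$\tilde V=\EE V_j[v'](\{0\},\cdot+\zeta_j)$. Since the $\chi_i$ are even,
$D\tilde V(0)f=c_1'\cdot\nabla f(0)+c_2'\cdot\nabla^2f$ for polynomials $f$
of degree at most 2, and
$D^2\tilde V(0)(f,f')=2\nabla f\cdot S'\nabla f'$ for degree at most 1. We
fix $v'$ by requiring that these derivatives, and the value at $\varphi=0$,
agree with those of $G_0$. The polynomials $x_i$ and $x_i(x_k-\delta_{ik})$
have norms at most $C\ell_j^{3/2}/\rho_j$ and $C\ell_j^{5/2}/\rho_j$, whence
$|v'|_j\le C\|N\|_j$.

We subtract $\tilde V$ from $G_0$ without changing the notation. The numbers
$M_q=\sup_\varphi\e^{-\tilde w_j(B,\varphi)}|G_q|_{j,B,\varphi}$ then satisfy
\[
\ell_j^3A_j\sum_q\e^{\omega_j|q|}M_q\le C\|N\|_j\,.
\]
What remains of the single-point terms at $U=\{0\}$ has the charge components
\begin{equation}
\bar G_q(\varphi)=\sum_y\chi_j(y)\,\e^{2\pi iq\cdot\theta y}\,G_q(\varphi^y)\,.
\end{equation}
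As $\ell_{j+1}^3A_{j+1}=2L^3\ell_j^3A_j$, we must gain a factor $L^{-7/2}$
for each $q$. For $|q|>\ell_j$ it is supplied by
$\e^{(\omega_{j+1}-\omega_j)|q|}\le\e^{L-L^2}$. For $|q|\le\ell_j$, by
Eqs.~(\ref{eq_w}) and (\ref{eq_sob}), it suffices to show that
\begin{equation}
|\bar G_q|_{j+1,B',\varphi}\le CL^{-7/2}M_q\,(1+[\varphi])^4\,
\e^{\tilde w_j(B',\varphi)}\,,
\label{eq_goal}
\end{equation}
where $[\,\cdot\,]=[\,\cdot\,]_{j+1,B'}$. We fix test functions with
$\|f_i\|_{j+1,B'}\le1$ and write
$g(y)=D^rG_q(\varphi^y)(f_1^y,\dots,f_r^y)$. All translations below have
$|y|\le\ell_{j+1}/5$, so that
$\tilde w_j(B,\varphi^y)\le\tilde w_j(B',\varphi)$.

{\it Charge zero.} If $f_{(d)}$ is the discrete Taylor polynomial of $f^y$ at
0 of degree $d=0,1,2$, then
\begin{equation}
\|f^y-f_{(d)}\|_{j,B}\le CL^{-d-3/2}[f]\,.
\label{eq_taylor}
\end{equation}
Since $G_0$ ignores constants, each argument of a derivative gains
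$L^{-3/2}$. This settles $r\ge3$.

For $r\le2$, we expand $g(y)$ about $\varphi=0$, with a remainder containing
$D^3G_0(t\varphi^y)$, $0\le t\le1$. The remainder gains $L^{-9/2}$, and its
weight is at most that of $\varphi^y$. By the choice of $v'$ and
Eq.~(\ref{eq_taylor}), $G_0(0)$ vanishes, $DG_0(0)$ gains $L^{-7/2}$, and
$D^2G_0(0)$ gains $L^{-5/2}L^{-3/2}$. At most three factors $[\varphi]$
occur, which proves Eq.~(\ref{eq_goal}).

{\it Charges $0<|q|\le\ell_j$.} For $r\ge7$, the factor $(2L^{-1/2})^r$ from
the test functions suffices. For $r\le6$ we use the oscillation. The golden
mean satisfies $\text{dist}(k\alpha,\Z)\ge1/(3|k|)$ and
$|\alpha-p/n|\le n^{-2}$, so that
\begin{equation}
\text{dist}(kp/n,\Z)\ge\frac1{4|k|}\qquad(0<|k|\le n/4)\,.
\label{eq_dioph}
\end{equation}
Choose $\mu$ with $q_\mu\ne0$. By Eq.~(\ref{eq_dioph}), there is an integer
$1\le t\le\ell_j$ with $\text{dist}(tq_\mu p/n,\Z)\ge1/4$. Let $\Delta$ be
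the difference operator with step $te_\mu$. Four summations by parts give
\[
\Big|\sum_y\chi_j(y)\,\e^{2\pi iq\cdot\theta y}g(y)\Big|
\le\sum_y|\Delta^4(\chi_jg)(y)|\,.
\]
We have $\sum_y|\Delta^{4-k}\chi_j|\le CL^{k-4}$. By the Leibniz rule,
Eq.~(\ref{eq_goal}) follows once we know that, for $k\le4$,
\begin{equation}
|\Delta^kg|\le CL^{-\min(k,7/2)}M_q\,(1+[\varphi])^k\,
\e^{\tilde w_j(B',\varphi)}\,.
\label{eq_diff}
\end{equation}
Put $\Theta_s=\prod_{i\le k}(1+s_i\Delta)$. Then $\Delta^kg(y)$ is the
integral over $s\in[0,1]^k$ of
\[
\partial_{s_1}\cdots\partial_{s_k}
D^rG_q(\Theta_s\varphi^y)(\Theta_sf_1^y,\dots,\Theta_sf_r^y)\,.
\]
This involves at most $r+k\le10$ derivatives of $G_q$, and distributes $k$
differences among their arguments. An argument which receives $i\ge1$ of them
obeys
\[
\|\Delta^if^y\|_{j,B}\le CL^{-1/2-\min(i,3)}[f]\le CL^{-\min(i,7/2)}[f]\,.
\]
Finally, $\Theta_s$ is an average of translations and $\tilde w_j$ is convex,
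so that $\tilde w_j(B,\Theta_s\varphi^y)\le\tilde w_j(B',\varphi)$. This
proves Eq.~(\ref{eq_diff}). $\square$

\subsection{Initial condition and choice of the stiffness}

Let $\Phi_x(h)$ collect the terms with $\Jp$ and $J_z$ at $x$, together with
the additional bounded interaction, whose range we may assume to be below
$L/4$. By Poisson summation,
\[
\vartheta(u):=\frac{\beta\lambda}{2\pi}\sum_{h\in\Z^2}
\e^{-\frac{\beta\lambda}2|h-u|^2}
=\sum_{q\in\Z^2}\e^{-\frac{2\pi^2q\cdot q}{\beta\lambda}+2\pi iq\cdot u}\,.
\]
Let $\langle\cdot\rangle_u$ be the average over independent heights $h(x)$
with weights proportional to $\e^{-\beta\lambda|h(x)-u(x)|^2/2}$.

Given $v_1=(c_0,c_1,c_2,S)$ with $|v_1|_1\le\varepsilon$, we set
$\mathsf K=1+2S$, $V_x=V_1[v_1](\{x\})$, and
\begin{equation}
K_1(X)=\Big\langle\prod_{x\in X}
\big[\e^{V_x}\vartheta(u(x))\,\e^{-\beta\Phi_x}-1\big]\Big\rangle_u\,.
\end{equation}
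This is an activity at scale 1, and
$\mathcal Z_1(\varphi)=\sum_XK_1(X,\varphi)$ is positive. The factor
$\prod_x\e^{V_x}$ in $\mathcal Z_1$ turns the Gaussian weight with stiffness
$\mathsf K$ back into the original one, because the linear terms in $V_x$ are
total differences. Keeping track of the dependence on $E$, we find
\begin{equation}
Z_n(E)\propto\e^{-\beta n^3(\mathsf b\cdot E+E\cdot\mathsf KE/2)}\;
\Xi(\sqrt\beta\,Ex)\,.
\label{eq_repr}
\end{equation}
Here $\mathsf b=\theta+c_1/\sqrt\beta$ and
$\Xi(\varphi_0)=\EE\,\mathcal Z_1(\varphi_0+\sqrt\beta\,t+\psi_1)$, where the
constant $t$ is averaged uniformly over $[0,1]^2$.

\medskip\noindent
{\bf Lemma 3.} {\it $\|K_1-V_1[v_1]\|_1\le C'(\varepsilon^2+\sqrt\beta)$.}

\smallskip
{\it Proof.} We expand
\[
K_1(Y)=\sum_{W\subset Y}Q(W)\prod_{x\in W}\e^{V_x}
\prod_{x\in Y\setminus W}(\e^{V_x}-1)\,,
\]
where
$Q(W)=\langle\prod_{x\in W}(\vartheta\,\e^{-\beta\Phi_x}-1)\rangle_u$. This
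function extends holomorphically to $|\text{Im}\,\varphi|\le1$. Indeed, there
$|\vartheta-1|\le\sqrt\beta$ for small $\beta$, and the weight of each height
is at most $C'$ times its value at $\text{Re}\,\varphi$. With real parts
understood on the right, $|\vartheta\,\e^{-\beta\Phi_x}-1|$ is at most
\[
C'\sqrt\beta\,\Big(1+|\nabla\varphi(x)|
+\sum_{|y-x|\le1}\sqrt\beta\,|h(y)-u(y)|\Big)\,.
\]
The variables $\sqrt\beta\,|h(y)-u(y)|$ are independent, with moments bounded
uniformly in $u$ and $\beta\le1$. Hence
$|Q(W)|\le\prod_{x\in W}C'\sqrt\beta\,(1+|\nabla\varphi(x)|)$.

By Cauchy's estimates, the same bound holds for
$|Q(W)_q|_{1,Y^*,\varphi}$, with a further factor $\e^{-\pi|q|/\sqrt\beta}$
from a constant imaginary shift of size $1/2$. For small $\beta$ this
outweighs $\e^{\omega_1|q|}$.

Next, $|V_x|_{1,Y^*,\varphi}\le C'\varepsilon\,[1+m_1(\{x\},\varphi)]$. By
submultiplicativity, the norms of $\e^{V_x}$, $\e^{V_x}-1$, and
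$\e^{V_x}-1-V_x$ are at most $\e^{\delta m_1(\{x\},\varphi)/8}$ times 2,
$C'\varepsilon$, and $C'\varepsilon^2$, respectively. Since
$w_1=\delta m_1/4$, we obtain
$\|K_1(Y)\|_{1,Y^*}\le[C'(\varepsilon+\sqrt\beta)]^{|Y|}$, and
$K_1(\{x\})-V_x$ has norm at most $C'(\varepsilon^2+\sqrt\beta)$. The lemma
follows because at most $C_L^r$ connected sets of $r$ points contain a given
site. $\square$

\medskip
We now choose $v_1$. Consider the compact convex set of sequences
$(v_1,\dots,v_{j_n})$ with $|v_j|_j\le\varepsilon$. For such a sequence, put
$N_1=K_1-V_1[v_1]$ and
\[
N_{j+1}=\mathcal R\big(V_j[v_j]+N_j\big)-V_{j+1}[v_j+v_j']\,,
\]
with $v_j'$ from Lemma 2. We take $L$ so large that $CL^{-1/2}\le1/2$ in that
lemma. For small $\varepsilon$ and all $\beta\le\varepsilon^4$, Lemmas 2 and
3 give $\|N_j\|_j\le\varepsilon^{3/2}$ by induction.

The map $v_j\mapsto-\sum_{j\le i<j_n}v_i'$ sends our set into itself, since
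the image has norm at most $C\varepsilon^{3/2}\sum_{i\ge j}8^{j-i}$. It is
built from finitely many Gaussian integrals. These depend continuously on the
sequence by dominated convergence, using $w_j\le\delta m_j$ and
Eq.~(\ref{eq_gauss}). By Brouwer's theorem the map has a fixed point, which
defines $\mathsf K_n$ and $\mathsf b_n$.

At the fixed point, $v_{j+1}=v_j+v_j'$. The activities $K_j=V_j[v_j]+N_j$ are
then the successive images of $K_1$ under $\mathcal R$, and $\|K_j\|_j\le1$
at all scales. The function $\mathcal Z_j=\sum_XK_j(X)$ is a Gaussian average
of $\mathcal Z_1$, hence positive, and
\begin{equation}
\Xi(\varphi_0)=\EE\,\mathcal Z_j(\varphi_0+\sqrt\beta\,t+\psi_j)\,.
\end{equation}

\subsection{Elastic free energy and fluctuations}

\noindent
{\bf Lemma 4.} {\it For every $a>0$ there is a $j_0$ such that, if
$j_0\le j\le j_n$ and $m_j(\{x\},\varphi_0)\le a\ell_j^{-3}$ for all $x$,
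then}
\begin{equation}
|\ln\Xi(\varphi_0)|\le C(n/\ell_j)^3\,\e^{-cj}\,.
\end{equation}

{\it Proof.} The weight of the total field in $X^*$ is at most
$2\delta a|X|+2\delta m_j(X^*,\psi_j)$. By Eq.~(\ref{eq_int}),
\[
\ln\Xi\le\sum_Y(2\e^{2\delta a})^{|Y|}\|K_j(Y)\|_{j,Y^*}
\le(n/\ell_j)^3\,2^{-j/2}\,,
\]
where $Y$ runs over connected sets.

For the lower bound, cover $\Lambda$ by at most $C(n/\ell_j)^3$ cubes
$B=\{x\}^*$ with bounded overlap. Let $\Omega$ be the event that
$2\delta m_j(B,\psi_j)\le cj$ for all of them. Each condition defines a
symmetric convex set, of probability at least $1-2\e^{-cj}$ by
Eq.~(\ref{eq_int}). Symmetric convex sets are positively correlated under any
centered Gaussian measure,\cite{roy14} so that
$\ln\text{Prob}\,\Omega\ge-C(n/\ell_j)^3\e^{-cj}$.

On $\Omega$ we have $|K_j(Y)|\le2^{j|Y|/2}\|K_j(Y)\|_{j,Y^*}$, if $c$ is
small and $j_0$ large. The sum of $|K_j(Y')|\,\e^{|Y'|}$ over the connected
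$Y'$ within distance $\ell_j$ of $Y$ is then at most $C2^{-j/2}|Y|\le|Y|$.
This is the Koteck\'y-Preiss condition,\cite{kot86} which implies
\[
|\ln\mathcal Z_j|\le\sum_Y|K_j(Y)|\,\e^{|Y|}\le(n/\ell_j)^3\,2^{-j/2}\,.
\]
Outside $\Omega$ we use only $\mathcal Z_j>0$. $\square$

\medskip
For a small strain $E\ne0$, let $j$ be the last index with
$\ell_j^3|E|^2\le1$. Since $|E|\ge1/n$, we have $\ell_j\le n^{2/3}$, and thus
$j\le j_n$ for large $n$. Lemma 4 applies with $a=1$ to
$\varphi_0=\sqrt\beta\,Ex$ and to $\varphi_0=0$. Now
\[
\ell_j^{-3}\e^{-cj}\le C_L|E|^{2+2c/(3\ln L)}\,,
\]
so that Eq.~(\ref{eq_repr}) yields Theorem 2(a).

For Theorem 2(b), put $f=g_n/\sqrt\beta$. A shift of $\psi_1$ gives
\[
\big\langle\e^{(f,\varphi)}\big\rangle
=\e^{(f,\mathcal C_1f)/2}\;\Xi(\mathcal C_1f)/\Xi(0)\,.
\]
Here $\nabla^r\mathcal C_1f=O(n^{-r-1/2})$, so that Lemma 4 applies with
$j=j_n$ and an $a$ independent of $n$. As $n/\ell_{j_n}\le10L$, the last
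ratio tends to 1. This completes the proof.

\section{Further remarks}
\label{sec_remarks}

Reichert and G\"ahler observed that their exponents are closer to the 2D than
to the 3D Ising values. In the height model, the relation between sheets and
2D Ising models takes the form of an inequality: every sheet is at least as
ordered as the Ising model with the same defect energies. This holds for
arbitrarily small $\kappa$ and $\lambda$, and $\TI>0$ for arbitrarily weak
interlayer coupling.

The golden mean enters Theorem 1 only through the coprimality of $p$ and $n$.
It enters Theorem 2 only through Eq.~(\ref{eq_dioph}), where the values of
the constants are immaterial. Both theorems therefore hold for the continued
fraction approximants of any quadratic irrational slope.

Several questions remain open. The model follows two of the five worm
families and, like any solid-on-solid model, drops the geometric constraints
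of the tiling. Its Hamiltonian does not have tenfold symmetry, and the slope
is fixed by the boundary conditions. Interactions between the two families
are allowed in Theorem 2, but not in Theorem 1. Nor do we show that $\Sigma$
vanishes continuously, or that there is only one transition between $\TI$ and
$T_1$.

\section{Summary}
\label{sec_summary}

We have proved that a 3D nearest-neighbor height model with stacked Penrose
ground states unlocks at a positive and finite temperature. Below the 2D
Ising critical temperature, its free energy has a cusp in the phason strain,
and explicit lower bounds hold for the cusp and for the quasiperiodic order.
At high temperatures, the elasticity is quadratic and the long-wavelength
phasons are Gaussian. For this model, the two phases inferred from
simulations are thus established in terms of the free energy by which they
are defined (Table~\ref{tab_compare}).

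\begin{table}[t]
\caption{Results on unlocking in stacked decagonal models}
\begin{ruledtabular}
\begin{tabular}{lll}
& Simulations\cite{jeo93,rei03} & Height model \\
\hline
Order at low $T$ & measured & at least $M$ \\
Cusp at low $T$ & not determined & at least $\sigma$ \\
Quadratic $F$ at high $T$ & inferred & proved \\
Gaussian phasons & variance measured & proved \\
Critical exponents & fitted & open \\
\end{tabular}
\end{ruledtabular}
\label{tab_compare}
\end{table}

\end{document}
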